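\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newcommand{\conv}{\mathop{\mathrm{conv}}\nolimits}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\renewcommand{\proofname}{\bf Proof}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Convex hulls of random walks: a proof by removing one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_k$ be a planar random walk whose increments are symmetric and give zero probability to every line. Vysotsky and Zaporozhets (2015) found a distribution-free formula for the probability that $\conv(S_1,\dots,S_n)$ avoids the origin. We prove their formula by a short induction on $n$. A step can be inserted into a walk in $2n$ ways, and it can be eliminated in $2n$ ways. We show that the two resulting lists contain equally many walks whose convex hull avoids the origin. This follows from the intermediate value theorem, and no other result is used. The same induction gives the theorem of Sparre Andersen and its extension to all dimensions.
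\end{abstract}

\maketitle

\section{Introduction and the result for planar random walks}

\subsection{Motivation}
Consider the partial sums $S_k=X_1+\dots+X_k$ of independent identically distributed random vectors in $\R^d$. How likely is the convex hull of $S_1,\dots,S_n$ to avoid the origin? The answer is the same for all walks such that
\begin{equation}\label{H}
\P(X_1\in h)=0\quad\text{for every affine hyperplane } h\subset\R^d \tag{H}
\end{equation}
and
\begin{equation}\label{S}
X_1\overset{d}{=}-X_1. \tag{S}
\end{equation}
For $d=1$ this is the theorem of Sparre Andersen~\cite{SA}:
\begin{equation}\label{SA}
\P(S_1>0,\dots,S_n>0)=u_n:=\frac{(2n-1)!!}{(2n)!!}.
\end{equation}
Throughout, $(-1)!!=0!!=1$, so that $u_0=1$. Our aim is to explain the planar case by an argument that needs no prior results, not even~\eqref{SA}.

\subsection{The result}
The following is the main theorem of Vysotsky and Zaporozhets~\cite[Theorem~1]{VZ}.

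\begin{theo}\label{main}
For every random walk in $\R^2$ satisfying \eqref{H} and \eqref{S}, and every $n\ge1$,
\begin{equation}\label{planar}
\P(0\notin\conv(S_1,\dots,S_n))=\sum_{k=1}^n\frac{(2n-2k-1)!!}{k\cdot(2n-2k)!!}.
\end{equation}
\end{theo}

Here is the idea of our proof. Single out one step $y$. There are $2n$ ways to insert $\pm y$ among the other $n-1$ steps. There are also $2n$ ways to get rid of $y$: add $\pm y$ to one of the other steps, discard it, or project along it. The two lists contain equally many walks whose convex hull avoids the origin. The walks in the second list have only $n-1$ steps, so induction shows at once that the probability is distribution-free and gives its value.

\subsection{Earlier proofs and references}
The proof in~\cite{VZ} counts the edges of the convex hull of the walk that end at the origin. It combines \eqref{SA} with a conditional form of the cycle lemma of Baxter~\cite{Baxter}. Given these two results it is short, but it does not determine the probability for $d\ge3$.

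Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ} solved the problem in all dimensions. They counted the Weyl chambers met by a generic subspace, using the theorems of Whitney and Zaslavsky. Petrov, Randon-Furling and Zaporozhets~\cite{PRZ} gave a proof by generating functions and the conic Gauss--Bonnet formula. Two more proofs appeared in 2026, and both finish with the theorem of Wendel~\cite{Wendel}. Kabluchko and Tarasov~\cite{KT} show by a wall-crossing argument that a count of signed permutations is unchanged when the steps are deformed, and then evaluate it for steps of very different sizes. Bolotin and Zaporozhets~\cite{BZ} use an identity for valuations on polytopes to replace the partial sums by sums over the cycles of a random permutation.

We use none of these results, but we do borrow several ideas.
\begin{itemize}
\item Averaging over orders and signs goes back to Sparre Andersen and Wendel.
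\item The criterion \eqref{abel} below is the link with Weyl chambers found in~\cite{KVZ}.
\item The recurrence \eqref{rec} is equivalent to the formula of~\cite{KVZ} and is stated in~\cite{KT}, the work closest to ours. In dimension one, \cite[Section~2]{KT} obtains it by inserting the smallest step of a special configuration, once invariance has been proved by wall-crossing. A later section of~\cite{KT}, which we have not compared with our argument, derives the general recurrence by insertion. We claim neither the recurrence nor the idea of inserting a step.
\item In the language of arrangements, Lemma~\ref{lists} is a deletion--restriction count in the style of Schl\"afli. It reflects the fact that the chambers of type $B_n$ over a chamber of type $B_{n-1}$ are linearly ordered; see~\cite{BEZ}. Its convexity step is the usual reason why meeting a convex set defines a valuation, a fact also used in~\cite{BZ}.
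\end{itemize}
Our contribution is the identity of Lemma~\ref{lists}, in which $y$ is merged with the other steps. It holds for any non-zero $y$ and arbitrary remaining steps. Hence there is no invariance to prove separately, no special configuration to evaluate, and no general position to verify.

\subsection{Structure of the paper}
Section~\ref{tool} states Proposition~\ref{count} and deduces Theorem~\ref{main} from it. Section~\ref{comb} compares the two lists, and Section~\ref{proofs} carries out the induction. The Appendix, which is not needed for Theorem~\ref{main}, treats dependent increments and bridges.

\section{The main tool in arbitrary dimension}\label{tool}

Call a sequence of vectors $(x_1,\dots,x_n)$ \emph{absorbing} if
$$
0\in\conv(x_1,\ x_1+x_2,\ \dots,\ x_1+\dots+x_n).
$$
Its \emph{signed permutations} are the $2^nn!$ sequences $(\pm x_{\sigma(1)},\dots,\pm x_{\sigma(n)})$, counted with multiplicity. Let $Q(x_1,\dots,x_n)$ be the proportion of them that are not absorbing. The absorbing sequences form a closed set, so $Q$ is a Borel function.

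Define the numbers $p_{n,d}$ by $p_{n,0}=0$ for $n\ge1$, $p_{1,d}=1$ for $d\ge1$, and
\begin{equation}\label{rec}
2n\,p_{n,d}=(2n-1)\,p_{n-1,d}+p_{n-1,d-1},\qquad n\ge2,\ d\ge1.
\end{equation}

\begin{prop}\label{count}
Let $n,d\ge1$, and let $X_1,\dots,X_n$ be independent random vectors in $\R^d$, each satisfying \eqref{H}. They need not be symmetric or identically distributed. Then $Q(X_1,\dots,X_n)=p_{n,d}$ a.s.
\end{prop}

For a random walk satisfying \eqref{H} and \eqref{S}, all signed permutations of $(X_1,\dots,X_n)$ have the same distribution. Therefore
\begin{equation}\label{alld}
\P(0\notin\conv(S_1,\dots,S_n))=\E\,Q(X_1,\dots,X_n)=p_{n,d}.
\end{equation}

For $d=1$, the recurrence gives $p_{n,1}=2u_n$, which proves \eqref{SA}. For $d=2$, let $r_n:=\sum_{k=1}^n u_{n-k}/k$ be the right-hand side of \eqref{planar}. Since $2m\,u_m=(2m-1)u_{m-1}$, we have
$$
2n\,u_{n-k}-(2n-1)u_{n-k-1}=2k\,(u_{n-k}-u_{n-k-1}),\qquad 1\le k\le n-1.
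$$
Dividing by $k$ and summing, we get for $n\ge2$
$$
2n\,r_n-(2n-1)r_{n-1}=2u_0+2(u_{n-1}-u_0)=p_{n-1,1}.
$$
As $r_1=1$, it follows that $r_n=p_{n,2}$. Thus \eqref{alld} gives Theorem~\ref{main}.

The formula of~\cite{KVZ} for general $d$ also follows. If $B(n,k)$ is the coefficient of $t^k$ in $(t+1)(t+3)\cdots(t+2n-1)$, then
$$
p_{n,d}=\frac{2}{2^nn!}\bigl(B(n,d-1)+B(n,d-3)+\dots\bigr).
$$
Indeed, the right-hand side has the required values for $d=0$ and for $n=1$, and it satisfies \eqref{rec} because $B(n,k)=(2n-1)B(n-1,k)+B(n-1,k-1)$.

\section{The combinatorial argument}\label{comb}

We have $\sum_{k=1}^m\lambda_k(x_1+\dots+x_k)=\sum_{i=1}^m a_ix_i$ with $a_i=\lambda_i+\dots+\lambda_m$. Hence $(x_1,\dots,x_m)$ is absorbing if and only if
\begin{equation}\label{abel}
\sum_{i=1}^m a_ix_i=0\quad\text{for some } a_1\ge\dots\ge a_m\ge0,\text{ not all zero.}
\end{equation}

Let $n\ge2$, let $x=(x_1,\dots,x_{n-1})$ be any sequence in $\R^d$, and let $y\in\R^d$ be non-zero. Write $x^{i,\pm}$ for the sequence $x$ with $x_i$ replaced by $x_i\pm y$. Write $\bar x$ for the sequence of orthogonal projections of $x_1,\dots,x_{n-1}$ onto $y^\bot$.

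\begin{lem}\label{lists}
The following two lists, of $2n$ sequences each, have the same number of absorbing entries:
\begin{enumerate}
\item[(a)] $(x_1,\dots,x_{i-1},\pm y,x_i,\dots,x_{n-1})$ for $1\le i\le n$;
\item[(b)] $x^{i,\pm}$ for $1\le i\le n-1$, together with $x$ and $\bar x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be the convex set of all $(a_1,\dots,a_{n-1},t)\in\R^n$ such that
$$
\sum_{i=1}^{n-1}a_ix_i+ty=0,\qquad a_1\ge\dots\ge a_{n-1}\ge0,\qquad a_1>0.
$$
Since $y\ne0$, the last condition excludes only the zero solution. We sort the points of $K$ by the position of $t$ in the non-increasing sequence
$$
(b_0,\dots,b_{2n}):=(+\infty,\ a_1,\dots,a_{n-1},\ 0,\ -a_{n-1},\dots,-a_1,\ -\infty).
$$
Namely, put
\begin{align*}
K_j&:=K\cap\{b_{j-1}\ge t\ge b_j\}, && 1\le j\le 2n,\\
W_j&:=K\cap\{t=b_j\}=K_j\cap K_{j+1}, && 1\le j\le 2n-1.
\end{align*}
By \eqref{abel}, each sequence in the following table is absorbing if and only if the set below it is non-empty:
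$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c||c|c|c|c}
y\text{ in place }i & -y\text{ in place }i & x^{i,+} & x & x^{i,-} & \bar x\\ \hline
K_i & K_{2n+1-i} & W_i & W_n & W_{2n-i} & K
\end{array}
$$

If $K$ is empty, neither list has an absorbing entry. Otherwise, since the $K_j$ cover $K$, there are a least index $\ell$ and a greatest index $r$ for which $K_j$ is non-empty. For $\ell\le j<r$, the linear function $t-b_j$ is non-negative on $K_\ell$ and non-positive on $K_r$, so it vanishes somewhere on the convex set $K$. Thus $W_j\ne\varnothing$ exactly for $\ell\le j<r$, and $K_j\ne\varnothing$ exactly for $\ell\le j\le r$. So list (a) has $r-\ell+1$ absorbing entries, and list (b) has $\bar x$ and $r-\ell$ others.
\end{proof}

\section{Proof of Proposition~\ref{count}}\label{proofs}

{\bf Averaging.} Keep $y$ fixed and apply Lemma~\ref{lists} to each of the $2^{n-1}(n-1)!$ signed permutations of $x$. Together, the lists (a) contain every signed permutation of $(x_1,\dots,x_{n-1},y)$ once. The lists (b) contain once every signed permutation of each of $x$, $\bar x$ and $x^{i,\pm}$, because for a sign $\varepsilon$ the two vectors $\varepsilon x_i\pm y$ are the two vectors $\varepsilon(x_i\pm y)$. Counting the non-absorbing entries and dividing by $2^{n-1}(n-1)!$, we obtain
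\begin{equation}\label{avg}
2n\,Q(x_1,\dots,x_{n-1},y)=Q(x)+\sum_{i=1}^{n-1}\bigl(Q(x^{i,+})+Q(x^{i,-})\bigr)+Q(\bar x).
\end{equation}

{\bf Induction.} We argue by induction on $n$, for all $d\ge1$ at once. By \eqref{H}, each $X_i$ is a.s.\ non-zero, which settles the case $n=1$. For $n\ge2$, use \eqref{avg} with $x=(X_1,\dots,X_{n-1})$ and $y=X_n$.

Conditioning on $X_n$ shows that $X_i\pm X_n$ satisfies \eqref{H} for $i<n$. So each of the sequences $x$ and $x^{i,\pm}$ consists of $n-1$ independent vectors satisfying \eqref{H}. Hence the first $2n-1$ terms on the right of \eqref{avg} equal $p_{n-1,d}$ a.s.

The last term equals $p_{n-1,d-1}$ a.s. Indeed, if $d=1$, then $\bar x$ consists of zeros and $Q(\bar x)=0$. If $d\ge2$, condition on $X_n=y$. The terms of $\bar x$ are then independent vectors in $y^\bot\cong\R^{d-1}$. They satisfy \eqref{H} there, since the preimage of an affine hyperplane of $y^\bot$ under the projection is an affine hyperplane of $\R^d$. So the induction hypothesis applies.

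Comparing \eqref{avg} with \eqref{rec} gives $Q(X_1,\dots,X_n)=p_{n,d}$ a.s. This proves Proposition~\ref{count}, and with it Theorem~\ref{main}. \qed

\section*{Appendix}

The argument also recovers the results of~\cite{KVZ} on exchangeable increments. In place of \eqref{H} we assume that
\begin{equation}\label{G}
\text{any $\min(d,n)$ of $S_1,\dots,S_n$ are a.s.\ linearly independent.} \tag{G}
\end{equation}
Let $q_{n,d}$ have the same values as $p_{n,d}$ for $d=0$ and for $n=1$, and satisfy
$$
(n+1)\,q_{n,d}=n\,q_{n-1,d}+q_{n-1,d-1},\qquad n\ge2,\ d\ge1.
$$

\begin{theo}\label{exch}
Let $S_k$ be the partial sums of possibly dependent random vectors $X_i$ in $\R^d$, and assume \eqref{G}. Then $\P(0\notin\conv(S_1,\dots,S_n))$ equals
\begin{enumerate}
\item $p_{n,d}$, if the law of $(X_1,\dots,X_n)$ is invariant under signed permutations;
\item $q_{n,d}$, if $X_1,\dots,X_{n+1}$ are exchangeable and $S_{n+1}=0$ a.s.
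\end{enumerate}
\end{theo}

The recurrence gives $q_{n,1}=2/(n+1)$ and then
$$
q_{n,2}=\frac{2}{n+1}\sum_{k=1}^n\frac1k=\sum_{k=1}^n\frac1{k(n-k+1)},
$$
which is the formula for planar bridges in~\cite[Theorem~3]{VZ}.

\begin{proof}
1. Call a sequence in a $d$-dimensional space \emph{generic} if any $d$ or fewer sums $\sum_{i\in I}\pm x_i$, taken over disjoint non-empty sets $I$, are linearly independent. A signed permutation turns such sums into sums over consecutive blocks starting at the first index. So \eqref{G} implies that $(X_1,\dots,X_n)$ is a.s.\ generic.

If $d\ge1$ and $(x_1,\dots,x_{n-1},y)$ is generic, then $y\ne0$, and $x$ and $x^{i,\pm}$ are generic. The sequence $\bar x$ is generic in $y^\bot$, as one sees by adjoining $y$ to a family of at most $d-1$ sums. By \eqref{avg} and induction, $Q=p_{n,d}$ on all generic sequences of length $n$. Now take the expectation as in \eqref{alld}.

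2. Call a sequence $(z_1,\dots,z_{m+1})$ with zero sum, $m\ge1$, an \emph{absorbing bridge} if $(z_1,\dots,z_m)$ is absorbing. Adding a constant to all $c_i$ does not change $\sum c_iz_i$. So by \eqref{abel}, the condition means that $\sum c_iz_i=0$ for some non-increasing, non-constant $(c_1,\dots,c_{m+1})$. Let $Q^\circ$ be the proportion of unsigned permutations of the sequence that are not absorbing bridges.

Let $n\ge2$, $x=(x_1,\dots,x_n)$, and $y=-(x_1+\dots+x_n)\ne0$. In the proof of Lemma~\ref{lists}, define $K$ instead by
$$
\sum_{i=1}^n a_ix_i+ty=0,\qquad a_1\ge\dots\ge a_n,\qquad a_1>a_n,
$$
and take $(b_0,\dots,b_{n+1}):=(+\infty,a_1,\dots,a_n,-\infty)$. If all $a_i$ equal $c$, the linear relation forces $t=c$, so the condition $a_1>a_n$ excludes only constant solutions. Therefore the sequence $x$ with $y$ inserted in place $i$, the sequence $x^{i,+}$, and the sequence $\bar x$ are absorbing bridges exactly when $K_i$, $W_i$, and $K$, respectively, are non-empty. The last paragraph of that proof is unchanged. Averaging over the permutations of $x$ gives
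$$
(n+1)\,Q^\circ(x_1,\dots,x_n,y)=\sum_{i=1}^nQ^\circ(x^{i,+})+Q^\circ(\bar x).
$$

Now call a sequence with zero sum generic if any $d$ or fewer unsigned sums of its terms, over disjoint non-empty sets that together omit at least one index, are linearly independent. As in Part 1, this property passes to $x^{i,+}$ and to $\bar x$ in $y^\bot$. It holds a.s.\ for $(X_1,\dots,X_{n+1})$ by exchangeability and \eqref{G}. We have $Q^\circ=0$ in dimension zero, and $Q^\circ(z,-z)=1$ for $z\ne0$. By induction, $Q^\circ=q_{n,d}$ on all generic sequences of length $n+1$, and taking the expectation completes the proof.
\end{proof}

\end{document}
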